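\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\def\la{\langle}
\def\ra{\rangle}
\newcommand{\e}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newtheorem{basicsetting}{Basic Setting}

\begin{document}

\title{A short proof that the cavity and Bolthausen's TAP\\
iterations converge to the local magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Tang proved that Bolthausen's iteration approximates the local magnetization of the Sherrington-Kirkpatrick model when the overlap concentrates locally uniformly in the temperature. The bulk of their argument compares Approximate Message Passing with a self-avoiding cavity iteration, using derivative estimates of all orders and an enumeration of pairs of paths. We obtain this comparison, with the same rate, from the $L^2$ inequality for the Gaussian divergence and one second moment bound on first derivatives. This leads to short proofs of all three of their theorems. Concentration of the overlap is needed only at the given temperature.
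\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and let $(a_{ij})_{1\le i<j\le n}$ be independent standard Gaussians. Put $a_{ji}=a_{ij}$, $a_{ii}=0$, and $J=(a_{ij}/\sqrt n)_{i,j\in[n]}$. Given $\beta,h>0$, the Sherrington-Kirkpatrick (SK) model has the Hamiltonian
\[
H_n(\sigma)=-\frac{\beta}{\sqrt n}\sum_{i<j}a_{ij}\sigma_i\sigma_j-h\sum_{i=1}^n\sigma_i,\qquad \sigma\in\{\pm1\}^n .
\]
We write $\la\cdot\ra$ for the average over independent samples $\sigma,\sigma^1,\sigma^2$ from the probability measure proportional to $e^{-H_n}$. The vector $\la\sigma\ra=(\la\sigma_1\ra,\ldots,\la\sigma_n\ra)$ is the local magnetization. For $x,y\in\mathbb R^n$, the overlap and its norm are
\[
R(x,y)=\frac1n\sum_{i=1}^nx_iy_i,\qquad \|x\|^2=R(x,x).
\]

Set $f(x)=\tanh(\beta x+h)$, let $z$ be standard Gaussian, and let $q=q_{\beta,h}>0$ be the unique solution of $q=\e f(\sqrt q z)^2$ (see \cite[Proposition 1.3.8]{Tal}). The high-temperature regime consists of those $(\beta,h)$ for which
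\begin{equation}\label{overlap}
\lim_{n\to\infty}\e\bigl\la|R(\sigma^1,\sigma^2)-q|^2\bigr\ra=0.
\end{equation}
It is classical that \eqref{overlap} implies the de Almeida-Thouless condition \cite{AT},
\begin{equation}\label{AT}
\e f'(\sqrt qz)^2=\beta^2\,\e\cosh^{-4}(\beta\sqrt qz+h)\le1.
\end{equation}
Indeed, by \cite[Proposition 1.6.8]{Tal}, condition \eqref{overlap} gives
\[
\lim_{n\to\infty}\frac1n\e\log\sum_\sigma e^{-H_n(\sigma)}=\log2+\frac{\beta^2}4(1-q)^2+\e\log\cosh(\beta\sqrt qz+h),
\]
while by Toninelli \cite{Ton}, the left side is strictly smaller than the right side if \eqref{AT} fails. In the other direction, Lopatto \cite{Lop} recently derived this formula from \eqref{AT}, and Kusuoka and Nakajima \cite{KN} proved \eqref{overlap} when \eqref{AT} is strict. These two recent results are not used in our proofs.

At high temperature, $\la\sigma\ra$ has two approximate descriptions. The cavity equations \cite{MPV} express $\la\sigma_i\ra$ through the magnetization of the system without the site $i$; see Lemma \ref{cavity} below. The TAP equations \cite{TAP} involve the full system alone, at the price of an extra term, the Onsager correction. To solve the latter, Bolthausen \cite{Bol} introduced an iteration, which we take in the form studied in \cite{CT}: $m^{[0]}=\mathbf 0$, $m^{[1]}=\sqrt q\,\mathbf 1$, and
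\begin{equation}\label{bolt}
m_i^{[k+1]}=\tanh\Bigl(\beta(Jm^{[k]})_i+h-\beta^2\bigl(1-\|m^{[k]}\|^2\bigr)m_i^{[k-1]}\Bigr),\qquad k\ge1.
\end{equation}
He showed by Gaussian conditioning that the iterates are asymptotically Cauchy under \eqref{AT}. Bayati and Montanari \cite{BM} extended the method to Approximate Message Passing (AMP) algorithms. Chen and Tang \cite{CT} then identified the limit of \eqref{bolt} as $\la\sigma\ra$. They introduced a cavity iteration, which is easy to compare with the Gibbs measure, and proved that it stays close to AMP. This last comparison is the hard part of their work.

Several other routes to such comparisons are known. For polynomial nonlinearities one can expand the iterates over trees or diagrams \cite{BLM,JP}. Hachem \cite{Hac} combines such expansions with polynomial approximation to treat the magnetization of models with a variance profile at sufficiently high temperature. Bao, Han, and Xu \cite{BHX} obtain an entrywise leave-one-out representation of AMP from trace estimates for a recursion of random matrices. Closest to the present paper are the works of Chatterjee \cite{Cha}, who derived the TAP equations using the second moment identity for the Gaussian divergence, and of Gufler, Schertzer, and Schmidt \cite{GSS}, who recognized the Onsager term of \eqref{bolt} as the centering given by Gaussian integration by parts. The proof in \cite{GSS} rests on bounds for all moments of all derivatives of the iterates.

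Here we apply the divergence inequality to the difference of two \emph{cavity} iterates. Only second moments of first derivatives then appear, and self-avoidance makes these satisfy a closed recursion. As a result, there is no need for Gaussian conditioning, polynomial approximation, estimates of higher derivatives, or path counting. Apart from the definition of $q$, the one spin glass result that we quote is the implication \eqref{overlap}$\Rightarrow$\eqref{AT}, which is quoted in \cite{CT} as well. In particular, the cavity equations are proved below.

\section{Main results}

The two iterations are defined in the following framework, taken from \cite{CT}.

\begin{basicsetting}\label{setting}
The initial vector $u=u^n\in\mathbb R^n$ is independent of $J$, and its empirical distribution converges weakly, in probability, to the law of a random variable $W_0$. The functions $f_k:\mathbb R\to\mathbb R$, $k\ge0$, are smooth, and each is bounded together with its derivatives. They act on vectors coordinatewise.
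\end{basicsetting}

\begin{definition}[Cavity Iteration]
For $S\subseteq[n]$, $i\notin S$, and $k\ge0$, define recursively
\begin{equation}\label{iteration}
w^{[0]}_{S,i}=u_i,\qquad \nu^{[k]}_{S,i}=f_k\bigl(w^{[k]}_{S,i}\bigr),\qquad
w^{[k+1]}_{S,i}=\frac1{\sqrt n}\sum_{j=1}^na_{ij}\,\nu^{[k]}_{S\cup\{i\},j},
\end{equation}
with the convention $\nu^{[k]}_{S,j}=0$ for $j\in S$. Thus $\nu^{[k]}_S$ is a vector in $\mathbb R^n$. The subscript $S$ is omitted when $S=\emptyset$.
\end{definition}

The three theorems below are numbered as in \cite{CT}. The first is a law of large numbers.

\begin{theorem}\label{thmLLN}
Let $(W_k)_{k\ge1}$ be the centered Gaussian sequence, independent of $W_0$, determined by $\e W_{s+1}W_{t+1}=\e f_s(W_s)f_t(W_t)$ for $s,t\ge0$. If $k\ge0$ and $\psi:\mathbb R^{k+1}\to\mathbb R$ is bounded and Lipschitz, then in probability,
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\psi\bigl(w_i^{[k]},\ldots,w_i^{[0]}\bigr)=\e\psi(W_k,\ldots,W_0).
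\]
\end{theorem}

\begin{definition}[AMP Iteration]
For $x\in\mathbb R^n$, put $b_k(x)=n^{-1}\sum_jf_k'(x_j)$. Define $u^{[0]}=u$, $u^{[1]}=Jf_0(u)$, and
\[
u^{[k+1]}=Jf_k(u^{[k]})-b_k(u^{[k]})f_{k-1}(u^{[k-1]}),\qquad k\ge1.
\]
\end{definition}

Since $f'=\beta(1-f^2)$, the iteration \eqref{bolt} is given by $m^{[k]}=f_k(u^{[k]})$ for the choice
\begin{equation}\label{choice}
u=\mathbf 0,\qquad f_0\equiv0,\qquad f_1\equiv\sqrt q,\qquad f_k=f\quad(k\ge2).
\end{equation}
The second theorem compares the two iterations.

\begin{theorem}\label{thmAMP}
For every $k\ge0$ there is a constant $C_k$ such that $\e\|u^{[k]}-w^{[k]}\|^2\le C_k/n$ for all $n$.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{main}
Suppose that $\beta,h>0$ satisfy \eqref{overlap}. Then $\lim_{n\to\infty}\e\|\la\sigma\ra-m^{[k]}\|^2$ exists for every $k\ge0$, and
\[
\lim_{k\to\infty}\lim_{n\to\infty}\e\bigl\|\la\sigma\ra-m^{[k]}\bigr\|^2=0.
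\]
The same is true for the cavity iterates $\nu^{[k]}$ associated with \eqref{choice}.
\end{theorem}

\begin{remark}
Chen and Tang assume that \eqref{overlap} holds uniformly over an interval $[\beta-\delta,\beta]$ of inverse temperatures, so Theorem \ref{main} contains their statement. By \cite{KN}, it applies whenever \eqref{AT} is strict.
\end{remark}

Let us outline the argument. Both $\la\sigma_i\ra$, approximately, and $\nu_i^{[k+1]}$, exactly, are obtained by multiplying row $i$ of $J$ with a vector independent of that row and then applying $f$. A single law of large numbers for such fields gives a recursion for $R(\la\sigma\ra,\nu^{[k]})$, and it also gives Theorem \ref{thmLLN}. For Theorem \ref{thmAMP}, we write $(J\nu^{[k]})_i-w_i^{[k+1]}$ as $\sum_ja_{ij}V_j$, where $V$ and its gradient are small. This sum is then close to $\sum_j\partial V_j/\partial a_{ij}$, which is explicit and yields the Onsager term.

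Section \ref{secmain} proves Theorem \ref{main} from Theorem \ref{thmAMP} and a moment bound, Proposition \ref{delete}. Section \ref{secLLN} proves Theorem \ref{thmLLN}. The moment bound and Theorem \ref{thmAMP} are proved in Sections \ref{secmom} and \ref{secAMP}, which use no other result of Sections \ref{secmain} and \ref{secLLN}.

\begin{notation}
Constants $C$ may depend on $k$, $\beta$, $h$, and the functions and bounds at hand, but never on $n$ or on sites and sets of sites. A random variable is \emph{free of row $i$} if it is a function of $u$ and $(a_{jl})_{j,l\ne i}$. By induction, $w_S^{[k]}$ and $\nu_S^{[k]}$ are free of every row in $S$. We write $\e_i$ for integration over $(a_{ij})_{j\ne i}$. This is the orthogonal projection in $L^2$ onto the variables free of row $i$, and $\e_i\e_j=\e_j\e_i$. For $i\ne j$, the symbol $\partial_{ij}=\partial_{ji}$ denotes differentiation in the single variable $a_{ij}=a_{ji}$.
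\end{notation}

\section{Proof of Theorem \ref{main}}\label{secmain}

We begin with the cavity equations. Let $\la\cdot\ra_i$ be the Gibbs average for $H_n$ on the configurations with $\sigma_i=0$ and $\sigma_j=\pm1$ for $j\ne i$. The weights of this average are free of row $i$. Put
\[
y_i=\frac1{\sqrt n}\sum_{j=1}^na_{ij}\la\sigma_j\ra_i .
\]
For $\beta<1/2$, the next lemma is due to Talagrand \cite[Lemma 1.7.4]{Tal}. We derive it from \eqref{overlap} by the usual second moment computation over one row.

\begin{lemma}\label{cavity}
Under \eqref{overlap}, uniformly in $i$ as $n\to\infty$,
\[
\e\bigl|\la\sigma_i\ra-f(y_i)\bigr|^2\to0\qquad\text{and}\qquad\e\bigl\|\la\sigma\ra-\la\sigma\ra_i\bigr\|^2\to0.
\]
\end{lemma}

\begin{proof}
By symmetry, neither expectation depends on $i$. Let $X(\sigma)=\beta(J\sigma)_i+h$. For $\epsilon=\pm1$ and a function $F$ of $(\sigma_j)_{j\ne i}$,
\begin{equation}\label{tilt}
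\la F\,1_{\{\sigma_i=\epsilon\}}\ra=\frac{\la Fe^{\epsilon X}\ra_i}{2\la\cosh X\ra_i}.
\end{equation}
Sum over $\epsilon$ and apply this to each of two samples. As $\cosh\ge1$, we get
\[
\bigl\la|R(\sigma^1,\sigma^2)-q|\bigr\ra_i\le\la\cosh X\ra_i^2\Bigl(\bigl\la|R(\sigma^1,\sigma^2)-q|\bigr\ra+\frac1n\Bigr).
\]
Since $\e\la\cosh X\ra_i^4\le\e\la\e_i\cosh^4X\ra_i\le C$, the Cauchy-Schwarz inequality and \eqref{overlap} show that $R(\sigma^1,\sigma^2)\to q$ in $L^1$ under $\e\la\cdot\ra_i$. Averaging over one or both samples, the same holds for $R(\sigma,\la\sigma\ra_i)$ and $\|\la\sigma\ra_i\|^2$. Hence $\dot\sigma=\sigma-\la\sigma\ra_i$ satisfies, in the same sense,
\begin{equation}\label{centered}
R(\dot\sigma^1,\dot\sigma^2)\to0,\qquad \kappa(\sigma):=\frac{\beta^2}2\bigl(\|\dot\sigma\|^2-1+q\bigr)\to0.
\end{equation}

Set $Y_\epsilon(\sigma)=\exp\bigl(\epsilon\beta(J\dot\sigma)_i-\beta^2(1-q)/2\bigr)$. Integrating row $i$ gives
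\[
K:=\e_i\bigl[(Y_\epsilon(\sigma^1)-1)(Y_\epsilon(\sigma^2)-1)\bigr]
=e^{\kappa(\sigma^1)+\kappa(\sigma^2)+\beta^2R(\dot\sigma^1,\dot\sigma^2)}-e^{\kappa(\sigma^1)}-e^{\kappa(\sigma^2)}+1.
\]
The exponents are bounded, so $\eta_n:=\e\la|K|\ra_i\to0$ by \eqref{centered}. For deterministic $F$ with $|F|\le1$,
\begin{equation}\label{second}
\e\la F(Y_\epsilon-1)\ra_i^2=\e\la F(\sigma^1)F(\sigma^2)K\ra_i\le\eta_n .
\end{equation}
The weights $p_\epsilon=(1+\epsilon f(y_i))/2$ sum to one and are proportional to $e^{\epsilon(\beta y_i+h)}$. Thus \eqref{tilt} reads
\[
\la F\,1_{\{\sigma_i=\epsilon\}}\ra\,\bigl(p_1\la Y_1\ra_i+p_{-1}\la Y_{-1}\ra_i\bigr)=p_\epsilon\la FY_\epsilon\ra_i .
\]
By \eqref{second}, replacing $Y_{\pm1}$ by $1$ changes each side by at most $\sqrt{\eta_n}$ in $L^2$. Therefore
\[
\e\bigl|\la F\,1_{\{\sigma_i=\epsilon\}}\ra-p_\epsilon\la F\ra_i\bigr|^2\le4\eta_n .
\]
Taking $F=1$ and $\epsilon=1$ gives the first assertion. Taking $F=\sigma_j$ for $j\ne i$ and adding the two values of $\epsilon$ gives $\e\|\la\sigma\ra-\la\sigma\ra_i\|^2\le16\eta_n+1/n$.
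\end{proof}

\subsection{Two propositions on cavity fields}

The first proposition says that limiting overlaps of vectors become covariances of their cavity fields. It unifies the two-site computations of \cite{CT}.

\begin{proposition}\label{fields}
Fix $d\ge1$. For $s\in[d]$ and $i\in[n]$, let $x^s,x^{s,i}\in\mathbb R^n$ be functions of $(u,J)$ with uniformly bounded entries, where $x^{s,i}$ is free of row $i$ and $x^{s,i}_i=0$. Suppose that for a deterministic matrix $Q$ and all $s,t\in[d]$,
\[
\max_i\e\|x^s-x^{s,i}\|^2\to0,\qquad R(x^s,x^t)\to Q_{st}\ \text{ in probability}.
\]
Put $\mathbf y_i=\bigl((Jx^{s,i})_i\bigr)_{s\in[d]}$, and let $Z\sim N(0,Q)$ be independent of $W_0$. Then for every bounded Lipschitz $\psi:\mathbb R^{d+1}\to\mathbb R$, in probability,
\[
\frac1n\sum_{i=1}^n\psi(\mathbf y_i,u_i)\to\e\psi(Z,W_0).
\]
\end{proposition}

\begin{proof}
Write $\psi_i=\psi(\mathbf y_i,u_i)$ and $\xi_i=\psi_i-\e_i\psi_i$. For $j\ne i$, coordinate $s$ of $\mathbf y_j-\e_i\mathbf y_j$ equals
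\[
\frac1{\sqrt n}a_{ji}x_i^{s,j}+\frac1{\sqrt n}\sum_{l\ne i}a_{jl}\bigl(x_l^{s,j}-\e_ix_l^{s,j}\bigr).
\]
The coefficients of the $a_{jl}$ are free of row $j$, so the second moment of this sum is at most
\[
\frac Cn+\e\|x^{s,j}-\e_ix^{s,j}\|^2\le\frac Cn+\e\|x^{s,j}-x^{s,i}\|^2\to0.
\]
The inequality holds because $\e_i$ is an orthogonal projection. For the same reason,
\[
\e|\psi_j-\e_i\psi_j|^2\le\e|\psi_j-\psi(\e_i\mathbf y_j,u_j)|^2\to0.
\]
Using $\e_i\xi_i=0$ and $\e_i\e_j=\e_j\e_i$, we conclude that
\[
\e\,\xi_i\xi_j=\e\bigl[\xi_i\,(1-\e_j)(\psi_j-\e_i\psi_j)\bigr]\to0.
\]
All these limits are uniform in $i\ne j$. Hence $n^{-1}\sum_i\xi_i\to0$ in $L^2$.

Under $\e_i$, the vector $\mathbf y_i$ is centered Gaussian with covariance $Q_i=(R(x^{s,i},x^{t,i}))_{s,t}$. With $\Psi(v)=\e\psi(Z,v)$ and any matrix norm $|\cdot|$, this gives
\[
|\e_i\psi_i-\Psi(u_i)|\le C\bigl|Q_i^{1/2}-Q^{1/2}\bigr|.
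\]
The $Q_i$ are bounded and $\max_i\e|Q_i-Q|\to0$. By continuity of the square root on positive semidefinite matrices, the right side tends to zero in $L^1$, uniformly in $i$. Finally, $n^{-1}\sum_i\Psi(u_i)\to\e\Psi(W_0)$ by Basic Setting \ref{setting}.
\end{proof}

The second proposition measures the effect of deleting a site $j$ from the cavity iteration. For a smooth function $F$ of the disorder, set
\[
N_j(F)=\e F^2+\sum_{l\ne j}\e(\partial_{jl}F)^2 .
\]

\begin{proposition}\label{delete}
For every $k\ge0$ there is a constant $C_k$ such that for all $n$, $S\subseteq[n]$, $j\notin S$, and $i\in[n]$,
\[
N_j\bigl(\nu^{[k]}_{S,i}-\nu^{[k]}_{S\cup\{j\},i}\bigr)\le
\begin{cases}C_k/n,&i\ne j,\\ C_k,&i=j.\end{cases}
\]
In particular, $\max_j\e\|\nu^{[k]}-\nu^{[k]}_{\{j\}}\|^2\le2C_k/n$.
\end{proposition}

The proof is in Section \ref{secmom}.

\subsection{Covariance structure}

For the rest of this section, assume \eqref{overlap} and make the choice \eqref{choice}. For $t\in[-q,q]$, let
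\[
\Delta(t)=\e f(Z_1)f(Z_2),
\]
where $(Z_1,Z_2)$ is centered Gaussian with variances $q$ and covariance $t$. This is the map used in \cite{Bol,CT}. It is continuous, $\Delta(q)=q$, and $|\Delta|\le q$ by the Cauchy-Schwarz inequality. Define $r_k\in[-q,q]$ by
\[
r_1=\sqrt q\,\e f(\sqrt qz),\qquad r_{k+1}=\Delta(r_k).
\]

\begin{proposition}\label{cov}
For every $k\ge1$, in probability,
\[
\|\la\sigma\ra\|^2\to q,\qquad\|\nu^{[k]}\|^2\to q,\qquad R(\la\sigma\ra,\nu^{[k]})\to r_k .
\]
\end{proposition}

\begin{proof}
The first limit holds because $\|\la\sigma\ra\|^2=\la R(\sigma^1,\sigma^2)\ra$. By Lemma \ref{cavity}, we may use $x^1=\la\sigma\ra$ and $x^{1,i}=\la\sigma\ra_i$ in Proposition \ref{fields}, and we may replace $\la\sigma_i\ra$ by $f(y_i)$ in the third limit. Since $\nu^{[1]}=\sqrt q\,\mathbf 1$, the case $k=1$ follows by taking $d=1$ and the test function $f$.

Suppose that the assertion holds for $k$. By Proposition \ref{delete}, we may add $x^2=\nu^{[k]}$ and $x^{2,i}=\nu^{[k]}_{\{i\}}$. Then $\mathbf y_i=(y_i,w_i^{[k+1]})$, $Q_{11}=Q_{22}=q$, and $Q_{12}=r_k$. Proposition \ref{fields} yields
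\[
\frac1n\sum_if\bigl(w_i^{[k+1]}\bigr)^2\to q,\qquad
\frac1n\sum_if(y_i)f\bigl(w_i^{[k+1]}\bigr)\to\Delta(r_k).
\]
As $\nu^{[k+1]}=f(w^{[k+1]})$, this is the assertion for $k+1$.
\end{proof}

\subsection{Establishing Theorem \ref{main}}

Theorem \ref{thmAMP} gives $\e\|m^{[k]}-\nu^{[k]}\|^2\le C/n$. By Proposition \ref{cov} and bounded convergence,
\[
\lim_{n\to\infty}\e\|\la\sigma\ra-m^{[k]}\|^2=\lim_{n\to\infty}\e\|\la\sigma\ra-\nu^{[k]}\|^2=2(q-r_k),\qquad k\ge1.
\]
For $k=0$ both limits equal $q$. We are left with proving $r_k\to q$.

Let $(c_p)_{p\ge0}$ be the coefficients of $x\mapsto f(\sqrt qx)$ in the orthonormal Hermite basis. By Mehler's formula, Parseval's identity, and \eqref{AT},
\[
\Delta(q\rho)=\sum_pc_p^2\rho^p,\qquad\sum_pc_p^2=q,\qquad\sum_pp\,c_p^2=q\,\e f'(\sqrt qz)^2\le q.
\]
For $-1\le\rho<1$ we have $1-\rho^p\le p(1-\rho)$, strictly if $p\ge2$. Since $f$ is not affine, some $c_p$ with $p\ge2$ is nonzero. Therefore
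\[
q-\Delta(q\rho)=\sum_pc_p^2(1-\rho^p)<q(1-\rho).
\]
In other words, $\Delta(t)>t$ on $[-q,q)$. So $(r_k)$ is nondecreasing, and its limit is a fixed point of $\Delta$, which can only be $q$.\qed

\section{Proof of Theorem \ref{thmLLN}}\label{secLLN}

The case $k=0$ is part of Basic Setting \ref{setting}. If the theorem holds for $k$, then in probability,
\[
R(\nu^{[s]},\nu^{[t]})\to\e f_s(W_s)f_t(W_t)=\e W_{s+1}W_{t+1},\qquad 0\le s,t\le k.
\]
By Proposition \ref{delete}, the vectors $x^s=\nu^{[s]}$ and $x^{s,i}=\nu^{[s]}_{\{i\}}$, $0\le s\le k$, then meet the hypotheses of Proposition \ref{fields}. Their fields are $\mathbf y_i=(w_i^{[1]},\ldots,w_i^{[k+1]})$, so the theorem holds for $k+1$.\qed

\section{Moment controls}\label{secmom}

Theorem \ref{thmAMP} rests on the two estimates of this section. All cavity iterates are smooth in the disorder, and they and their derivatives grow at most polynomially, uniformly in $u$. Since $\nu^{[k-1]}_{S\cup\{j\}}$ is free of row $j$, the field $w^{[k]}_{S,j}$ is linear in that row for $k\ge1$. With $\nu_S^{[-1]}=0$, we thus have the exact formula
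\begin{equation}\label{derivative}
\partial_{jl}\,\nu^{[k]}_{S,j}=\frac1{\sqrt n}f_k'\bigl(w^{[k]}_{S,j}\bigr)\,\nu^{[k-1]}_{S\cup\{j\},l},\qquad k\ge0,\ j\notin S,\ l\ne j.
\end{equation}

\subsection{Proof of Proposition \ref{delete}}

Without the derivatives in $N_j$, the induction below is that of \cite[Proposition 2]{CT}. The point is that it carries the derivatives along as well.

If $i\in S$, the difference to be estimated is zero. If $i=j$, it is the bounded variable $\nu^{[k]}_{S,j}$, and the estimate follows from \eqref{derivative}. For $i\notin S\cup\{j\}$ we use induction on $k$. The difference vanishes for $k=0$. Assuming the proposition for $k$, write
\[
T:=w^{[k+1]}_{S,i}-w^{[k+1]}_{S\cup\{j\},i}=\frac1{\sqrt n}\sum_{l\ne i}a_{il}D_l,\qquad
D_l:=\nu^{[k]}_{S\cup\{i\},l}-\nu^{[k]}_{S\cup\{i,j\},l}.
\]
Every $D_l$ is free of row $i$. Hence
\[
\partial_{ji}T=\frac{D_j}{\sqrt n},\qquad
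\partial_{jr}T=\frac1{\sqrt n}\sum_{l\ne i}a_{il}\,\partial_{jr}D_l\quad(r\ne i,j).
\]
When we square $T$ or $\partial_{jr}T$ and integrate row $i$, all cross terms vanish. The induction hypothesis, applied to the set $S\cup\{i\}$, gives
\[
N_j(T)=\frac1n\Bigl(\e D_j^2+\sum_{l\ne i}N_j(D_l)\Bigr)\le\frac{3C_k}n .
\]
Finally, $w^{[k+1]}_{S\cup\{j\},i}$ is free of row $j$, so the mean value theorem and the chain rule yield
\[
N_j\bigl(\nu^{[k+1]}_{S,i}-\nu^{[k+1]}_{S\cup\{j\},i}\bigr)\le\|f_{k+1}'\|_\infty^2\,N_j(T).
\]
This closes the induction.\qed

\subsection{The divergence inequality}

The next inequality is a standard fact of Gaussian analysis. The identity behind it is the one used for the SK model in \cite{Cha}.

\begin{lemma}\label{div}
Fix $i$, and let $(V_j)_{j\ne i}$ be smooth functions of the disorder that, together with their derivatives, grow at most polynomially, uniformly in $u$. Then
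\[
\e\Bigl|\sum_{j\ne i}\bigl(a_{ij}V_j-\partial_{ij}V_j\bigr)\Bigr|^2\le\sum_{j\ne i}N_i(V_j).
\]
\end{lemma}

\begin{proof}
By Gaussian integration by parts, $\delta_jF=a_{ij}F-\partial_{ij}F$ is the adjoint of $\partial_{ij}$. Also $\partial_{il}\delta_jF=1_{\{j=l\}}F+\delta_j\partial_{il}F$. It follows that
\[
\e[\delta_jV_j\cdot\delta_lV_l]=\e[\partial_{il}\delta_jV_j\cdot V_l]=1_{\{j=l\}}\e V_j^2+\e[\partial_{il}V_j\cdot\partial_{ij}V_l].
\]
Sum over $j,l\ne i$ and apply $2xy\le x^2+y^2$ to the last term.
\end{proof}

\section{Proof of Theorem \ref{thmAMP}}\label{secAMP}

We first show that the cavity iteration nearly obeys the AMP recursion, and then that this recursion is stable.

\subsection{Step I: The correction term as a divergence}

For $k\ge1$, define the defect
\[
\theta^{[k]}=J\nu^{[k]}-b_k(w^{[k]})\,\nu^{[k-1]}-w^{[k+1]}.
\]
We claim that
\begin{equation}\label{defect}
\max_i\e\bigl|\theta_i^{[k]}\bigr|^2\le\frac Cn .
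\end{equation}
Fix $i$ and put $V_j=n^{-1/2}\bigl(\nu_j^{[k]}-\nu^{[k]}_{\{i\},j}\bigr)$ for $j\ne i$. By \eqref{iteration}, \eqref{derivative}, and the fact that $\nu^{[k]}_{\{i\}}$ is free of row $i$,
\[
\sum_{j\ne i}a_{ij}V_j=(J\nu^{[k]})_i-w_i^{[k+1]},\qquad
\partial_{ij}V_j=\frac1nf_k'\bigl(w_j^{[k]}\bigr)\,\nu^{[k-1]}_{\{j\},i}.
\]
Consequently,
\[
\theta_i^{[k]}=\sum_{j\ne i}\bigl(a_{ij}V_j-\partial_{ij}V_j\bigr)
+\frac1n\sum_{j\ne i}f_k'\bigl(w_j^{[k]}\bigr)\bigl(\nu^{[k-1]}_{\{j\},i}-\nu_i^{[k-1]}\bigr)
-\frac1nf_k'\bigl(w_i^{[k]}\bigr)\nu_i^{[k-1]}.
\]
Proposition \ref{delete} gives $N_i(V_j)\le C/n^2$, so the first term has $L^2$ norm at most $C/\sqrt n$ by Lemma \ref{div}. The second term obeys the same bound by Proposition \ref{delete} and the triangle inequality. The third is at most $C/n$ in absolute value. This proves \eqref{defect}.

\subsection{Step II: Completion of the proof}

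Let $e_k=\|u^{[k]}-w^{[k]}\|$, so that $e_0=e_1=0$. For $k\ge1$,
\begin{align*}
u^{[k+1]}-w^{[k+1]}=\theta^{[k]}&+J\bigl(f_k(u^{[k]})-f_k(w^{[k]})\bigr)\\
&-\bigl(b_k(u^{[k]})f_{k-1}(u^{[k-1]})-b_k(w^{[k]})f_{k-1}(w^{[k-1]})\bigr).
\end{align*}
The functions $f_k$, $f_k'$, $f_{k-1}$ are bounded and Lipschitz. So the last term has norm at most $C(e_k+e_{k-1})$, and $\|f_k(u^{[k]})-f_k(w^{[k]})\|\le C\min(e_k,1)$. Therefore
\begin{equation}\label{recursion}
e_{k+1}\le\|\theta^{[k]}\|+C\bigl(e_k+e_{k-1}+(\|J\|_{\rm op}-6)_+\bigr).
\end{equation}
The Euclidean unit sphere has a $1/4$-net with at most $9^n$ points, and $\|J\|_{\rm op}\le2\max|x^TJx|$ over such a net (see \cite[Chapter 4]{Ver}). Each $x^TJx$ is centered Gaussian with variance at most $2/n$. Thus for $t\ge0$,
\[
\mathbb P(\|J\|_{\rm op}>6+t)\le2\cdot9^ne^{-n(6+t)^2/16}\le2e^{-nt^2/16},
\]
and so $\e(\|J\|_{\rm op}-6)_+^2\le32/n$. Squaring \eqref{recursion} and using \eqref{defect}, we obtain
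\[
\e e_{k+1}^2\le C\Bigl(\e e_k^2+\e e_{k-1}^2+\frac1n\Bigr).
\]
The theorem follows by induction on $k$.\qed

\end{document}
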